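\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand*{\B}{\mathcal B}
\newcommand*{\K}{\mathcal K}
\newcommand*{\M}{\mathcal M}
\newcommand*{\Hi}{\mathcal H}
\newcommand*{\BB}{\mathbb B}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\Ad}{\operatorname{Ad}}
\newcommand*{\dualG}{\widehat{G}}
\newcommand*{\cstar}{\texorpdfstring{$C^*$\nobreakdash-\hspace{0pt}}{C*-}}

\begin{document}

\title[A direct proof of maximality of dual coactions]{A direct proof of maximality for dual coactions on Fell bundle \cstar{}algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

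\begin{abstract}
In this note we give a short proof of a theorem of Buss and Echterhoff: for any Fell bundle over a locally compact group, the dual coaction on the full cross-sectional \cstar{}algebra is maximal. Neither separability nor saturation is assumed. We show directly that every representation of the double crossed product factors through the Katayama map. The only tool beyond the basic constructions is the classical Stone--von Neumann theorem, of which we include a proof.
\end{abstract}

\subjclass[2020]{46L55, 22D35}

\maketitle

\section{Introduction}

Fell bundles provide a common framework for crossed products by ordinary, twisted and partial actions of a locally compact group $G$. Recall from \cite[Chapter~VIII]{FD} that a \emph{Fell bundle} over $G$ is a Banach bundle $p\colon\B\to G$, with fibres $B_t$, equipped with a continuous associative product, which maps $B_s\times B_t$ bilinearly into $B_{st}$, and a continuous involution, which maps $B_t$ conjugate-linearly onto $B_{t^{-1}}$. One requires that $(bc)^*=c^*b^*$, $\|bc\|\le\|b\|\|c\|$ and $\|b^*b\|=\|b\|^2$, and that $b^*b$ be positive in the \cstar{}algebra $B_e$.

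The full cross-sectional algebra $C^*(\B)$ carries a \emph{dual coaction} $\delta$ of $G$, which sends $b\in B_t$ to $b\otimes u_t$, where $u$ is the universal representation of $G$ (see \cite{EN}). As for any coaction, there is a canonical surjection, the \emph{Katayama map}
$$\Phi\colon C^*(\B)\rtimes_\delta\dualG\rtimes_{\widehat\delta}G\to C^*(\B)\otimes\K(L^2(G)).$$
A coaction is called \emph{maximal} if its Katayama map is injective \cite{EKQ}. Buss and Echterhoff proved in \cite[Theorem~3.1]{BE} that $\delta$ is maximal for every Fell bundle, and our purpose is to give an elementary proof of their theorem.

The cases of discrete groups and of crossed products by ordinary actions are contained in \cite{EKQ}. Kaliszewski, Muhly, Quigg and Williams \cite{KMQW} settled the case of separable saturated bundles, using Fell bundles over groupoids and the disintegration theorem for their representations. The general proof in \cite{BE} starts from the description in \cite{BE-fix} of the maximalisation of a coaction as a universal generalised fixed-point algebra. An equivariant surjection from $C^*(\B)$ onto this algebra is constructed by approximation arguments in the inductive limit topology, and Landstad duality is then used to see that it is injective. In related later work, Abadie, Buss and Ferraro \cite{AF,ABF} compare $C^*(\B)$ with an ordinary full crossed product by means of a theory of equivalences of Fell bundles.

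The proof below needs no groupoids, fixed-point algebras, maximalisations or Morita equivalences. A representation of the double crossed product gives representations of $\B$, $C_0(G)$ and $G$. By the Stone--von Neumann theorem we may assume that the last two act on a space $\Hi_0\otimes L^2(G)$ by multiplication and right translation. An element of $B_t$ satisfies the same commutation relations with these operators as the left translation $\lambda_t$ does. It must therefore act as $\pi_0(b)\otimes\lambda_t$ for some operator $\pi_0(b)$ on $\Hi_0$. Then $\pi_0$ is a representation of $\B$, and the given representation equals $(\pi_0\otimes\id)\circ\Phi$.

Two of the ideas used here are borrowed. Proving a duality theorem by comparing representations is Raeburn's approach to Takai duality \cite{Rae}. Splitting off the copy of $\K(L^2(G))$ generated by $C_0(G)$ and $G$ is the basis of the constructions of maximalisations by Echterhoff, Kaliszewski and Quigg \cite{EKQ} and by Fischer \cite{Fis}. Fischer's construction, of which \cite{KOQ} and \cite{BE-Fischer} give accounts, is the closest relative of our argument. What we add is the observation that, once this copy has been split off, the factor $\lambda_t$ can be removed one fibre at a time, and that this already proves the theorem.

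In \S\ref{sec-prel} we recall the objects which appear in the statement. The proof is given in \S\ref{sec-main}.

\section{Preliminaries}\label{sec-prel}

We fix a left Haar measure on $G$, with modular function $\Delta$, and write $\K:=\K(L^2(G))$. Tensor products of \cstar{}algebras are minimal, $[X]$ denotes the closed linear span of $X$, and nondegenerate homomorphisms are extended to multiplier algebras without change of notation. For $s,t\in G$, $\varphi\in C_0(G)$ and $\xi\in L^2(G)$ put
\begin{gather*}
(\lambda_t\xi)(x)=\xi(t^{-1}x),\qquad (\rho_s\xi)(x)=\Delta(s)^{1/2}\xi(xs),\qquad M(\varphi)\xi=\varphi\xi,\\
(\tau_t\varphi)(x)=\varphi(t^{-1}x),\qquad(\sigma_s\varphi)(x)=\varphi(xs).
\end{gather*}
Then
\begin{equation}\label{eq-L2}
\lambda_tM(\varphi)=M(\tau_t\varphi)\lambda_t,\qquad
\lambda_t\rho_s=\rho_s\lambda_t,\qquad
\rho_sM(\varphi)=M(\sigma_s\varphi)\rho_s.
\end{equation}

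\subsection{Cross-sectional algebras and their representations}
The material of this subsection is due to Fell; see \cite{Fell} and \cite[Chapter~VIII]{FD}. The compactly supported continuous sections of $\B$ form a $*$-algebra $C_c(\B)$ under
$$(f*g)(s)=\int_Gf(t)g(t^{-1}s)\,dt,\qquad f^*(s)=\Delta(s)^{-1}f(s^{-1})^*,$$
and $C^*(\B)$ is the enveloping \cstar{}algebra of its $L^1$-completion.

A \emph{representation} of $\B$ on a Hilbert space $\Hi$ is a strongly continuous map $\pi\colon\B\to\BB(\Hi)$ which is linear on fibres and preserves products and adjoints. It is \emph{nondegenerate} if its restriction to $B_e$ is. Representations in multiplier algebras are defined in the same way, using the strict topology. The formula $(\iota(b)f)(s)=bf(t^{-1}s)$, for $b\in B_t$ and $f\in C_c(\B)$, defines a nondegenerate representation $\iota\colon\B\to\M(C^*(\B))$, and
\begin{equation}\label{eq-int}
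f=\int_G\iota(f(t))\,dt\qquad\text{for all } f\in C_c(\B),
\end{equation}
where the integral is taken in the strict topology.

\begin{proposition}[Fell]\label{prop-rep}
The map $\tilde\pi\mapsto\tilde\pi\circ\iota$ is a bijection from the nondegenerate representations of $C^*(\B)$ on $\Hi$ onto the nondegenerate representations of $\B$ on $\Hi$.
\end{proposition}

\begin{proof}
Injectivity follows from \eqref{eq-int}. If $\pi$ is a nondegenerate representation of $\B$, then $\|\pi(b)\|^2=\|\pi(b^*b)\|\le\|b\|^2$. So $\tilde\pi(f):=\int_G\pi(f(t))\,dt$ is an $L^1$-contractive $*$-representation of $C_c(\B)$, and it extends to $C^*(\B)$. It is nondegenerate, since for $b\in B_e$ the operator $\pi(b)$ is the strong limit of $\tilde\pi(g_if)$, where $f$ is a section with $f(e)=b$ and the $g_i\in C_c(G)$ are probability densities with supports shrinking to $e$. Finally, left invariance of the Haar measure gives $\tilde\pi(\iota(b)f)=\pi(b)\tilde\pi(f)$ for all $b\in\B$ and $f\in C_c(\B)$, so $\tilde\pi\circ\iota=\pi$.
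\end{proof}

From now on we suppress $\iota$ and use the same letter for $\pi$ and $\tilde\pi$.

\subsection{The dual coaction and its crossed products}
We refer to \cite[Appendix~A]{EKQR} for the general definitions. Let $B:=C^*(\B)$. The dual coaction $\delta\colon B\to\M(B\otimes C^*(G))$ is the nondegenerate $*$-homomorphism with $\delta(b)=b\otimes u_t$ for $b\in B_t$. Being a coaction, it satisfies
\begin{equation}\label{eq-nondeg}
[\delta(B)(1\otimes C^*(G))]=B\otimes C^*(G).
\end{equation}
Put $j_B:=(\id\otimes\lambda)\circ\delta$ and $j_{C_0(G)}:=1\otimes M$, so that $j_B(b)=b\otimes\lambda_t$ for $b\in B_t$. The crossed product by $\delta$ is the nondegenerate \cstar{}subalgebra
$$A:=B\rtimes_\delta\dualG=[j_B(B)\,j_{C_0(G)}(C_0(G))]\subseteq\M(B\otimes\K),$$
and $j_B$ and $j_{C_0(G)}$ are nondegenerate homomorphisms into $\M(A)\subseteq\M(B\otimes\K)$. The dual action of $G$ on $A$ is $\widehat\delta_s=\Ad(1\otimes\rho_s)$.

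Let $D:=A\rtimes_{\widehat\delta}G$ be the full crossed product, with canonical covariant pair $(i_A,i_G)$, and put $k_B:=i_A\circ j_B$ and $k_{C_0(G)}:=i_A\circ j_{C_0(G)}$. By \eqref{eq-L2} and the covariance of $(i_A,i_G)$, the following relations hold in $\M(D)$ for $b\in B_t$, $\varphi\in C_0(G)$ and $s\in G$:
\begin{align}
k_B(b)\,k_{C_0(G)}(\varphi)&=k_{C_0(G)}(\tau_t\varphi)\,k_B(b),\label{eq-R1}\\
k_B(b)\,i_G(s)&=i_G(s)\,k_B(b),\label{eq-R2}\\
i_G(s)\,k_{C_0(G)}(\varphi)&=k_{C_0(G)}(\sigma_s\varphi)\,i_G(s).\label{eq-R3}
\end{align}
The products $k_B(a)k_{C_0(G)}(\varphi)i_G(g)$ with $a\in B$, $\varphi\in C_0(G)$ and $g\in C_c(G)$ span a dense subspace of $D$. The Katayama map $\Phi\colon D\to\M(B\otimes\K)$ is the integrated form of the covariant pair consisting of the inclusion of $A$ and $1\otimes\rho$. Thus
\begin{equation}\label{eq-Phi}
\Phi\big(k_B(a)k_{C_0(G)}(\varphi)i_G(g)\big)=j_B(a)\big(1\otimes M(\varphi)\rho(g)\big).
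\end{equation}
That its range is $B\otimes\K$ is a general fact about coactions \cite[Corollary~2.6]{Nil}; we repeat the short argument below.

\section{The main result}\label{sec-main}

\begin{theorem}[Buss--Echterhoff]\label{thm-main}
For every locally compact group $G$ and every Fell bundle $\B$ over $G$, the Katayama map is an isomorphism
$$\Phi\colon C^*(\B)\rtimes_\delta\dualG\rtimes_{\widehat\delta}G\xrightarrow{\ \sim\ } C^*(\B)\otimes\K(L^2(G)).$$
In other words, the dual coaction on $C^*(\B)$ is maximal.
\end{theorem}

We shall show that a faithful representation of $D$ factors through $\Phi$. To bring this representation into a standard form we use the Stone--von Neumann theorem for locally compact groups (see \cite{Mac,Rie} and \cite[Theorem~4.24]{Wil}). It concerns only the group $G$, and we include a version of the standard proof.

\begin{lemma}\label{lem-SvN}
The representation $M\rtimes\rho$ is an isomorphism from the full crossed product $C_0(G)\rtimes_\sigma G$ onto $\K$. Consequently:
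\begin{enumerate}
\item every nondegenerate covariant representation of $(C_0(G),G,\sigma)$ is unitarily equivalent to $(1\otimes M,1\otimes\rho)$ on $\Hi_0\otimes L^2(G)$ for some Hilbert space $\Hi_0$;
\item a bounded operator on $\Hi_0\otimes L^2(G)$ which commutes with all $1\otimes M(\varphi)$ and all $1\otimes\rho_s$ has the form $T\otimes1$ for a unique $T\in\BB(\Hi_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in C_c(G\times G)$ define $F_k\in C_c(G,C_0(G))$ by
$$F_k(s)(x)=\Delta(s)^{-1/2}k(x,xs).$$
The $F_k$ are exactly the compactly supported continuous functions of $(s,x)$, so they form a dense $*$-subalgebra $E$ of $C_0(G)\rtimes_\sigma G$. For $\zeta\in C_c(G)$ we have
$$\big((M\rtimes\rho)(F_k)\zeta\big)(x)=\int_Gk(x,xs)\zeta(xs)\,ds=\int_Gk(x,y)\zeta(y)\,dy,$$
so $M\rtimes\rho$ is injective on $E$.

For a finite-dimensional subspace $V\subseteq C_c(G)$, let $E_V$ be the span of the $F_k$ with $k(x,y)=\xi(x)\overline{\eta(y)}$ and $\xi,\eta\in V$. This is the preimage in $E$ of the matrix algebra $\K(V)\subseteq\K$. It is therefore a finite-dimensional \cstar{}subalgebra of $C_0(G)\rtimes_\sigma G$ on which $M\rtimes\rho$ is injective, hence isometric. By the Stone--Weierstrass theorem, every $k\in C_c(G\times G)$ is a uniform limit of sums of kernels $\xi(x)\overline{\eta(y)}$ supported in a fixed compact set, and the corresponding elements of $E$ converge to $F_k$ in the $L^1$-norm. So $\bigcup_VE_V$ is dense in $C_0(G)\rtimes_\sigma G$. Since $\bigcup_V\K(V)$ is dense in $\K$, the first assertion follows.

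Now (1) holds because every nondegenerate representation of $\K$ is a multiple of the identity representation, and (2) holds because the commutant of $1\otimes\K$ is $\BB(\Hi_0)\otimes1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By \eqref{eq-Phi} and the lemma, $\Phi(D)=[j_B(B)(1\otimes\K)]$. Since $\K=[\lambda(C^*(G))\K]$, equation \eqref{eq-nondeg} gives
$$\Phi(D)=\big[(\id\otimes\lambda)\big(\delta(B)(1\otimes C^*(G))\big)(1\otimes\K)\big]=B\otimes\K.$$

For injectivity, let $\Pi$ be a faithful nondegenerate representation of $D$. By \eqref{eq-R3} and Lemma~\ref{lem-SvN}(1) we may assume that $\Pi$ acts on $\Hi_0\otimes L^2(G)$ and that
$$\Pi\circ k_{C_0(G)}=1\otimes M\qquad\text{and}\qquad\Pi\circ i_G=1\otimes\rho.$$
Put $\pi:=\Pi\circ k_B$. For $b\in B_t$, the relations \eqref{eq-R1} and \eqref{eq-R2} become
$$\pi(b)(1\otimes M(\varphi))=(1\otimes M(\tau_t\varphi))\pi(b),\qquad
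\pi(b)(1\otimes\rho_s)=(1\otimes\rho_s)\pi(b).$$
By \eqref{eq-L2}, both also hold with the unitary $1\otimes\lambda_t$ in place of $\pi(b)$. Hence $(1\otimes\lambda_t^*)\pi(b)$ commutes with all $1\otimes M(\varphi)$ and all $1\otimes\rho_s$. By Lemma~\ref{lem-SvN}(2) there is a unique $\pi_0(b)\in\BB(\Hi_0)$ such that
\begin{equation}\label{eq-key}
\pi(b)=\pi_0(b)\otimes\lambda_t\qquad(b\in B_t).
\end{equation}

We check that $\pi_0$ is a nondegenerate representation of $\B$. It is linear on fibres because $\pi$ is. It preserves products and adjoints because, for $b\in B_t$ and $c\in B_s$,
\begin{align*}
\pi_0(bc)\otimes\lambda_{ts}&=\pi(b)\pi(c)=\pi_0(b)\pi_0(c)\otimes\lambda_{ts},\\
\pi_0(b^*)\otimes\lambda_{t^{-1}}&=\pi(b)^*=\pi_0(b)^*\otimes\lambda_{t^{-1}}.
\end{align*}
It is strongly continuous because, for $h\in\Hi_0$ and a unit vector $\xi\in L^2(G)$, the vector
$$\pi_0(b)h\otimes\xi=(1\otimes\lambda_{p(b)}^*)\,\pi(b)(h\otimes\xi)$$
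depends continuously on $b\in\B$. It is nondegenerate because $\pi$ is nondegenerate and equals $\pi_0\otimes1$ on $B_e$.

By Proposition~\ref{prop-rep}, $\pi_0$ integrates to a nondegenerate representation of $B=C^*(\B)$. We thus obtain a nondegenerate representation $\pi_0\otimes\id$ of $B\otimes\K$ on $\Hi_0\otimes L^2(G)$. Equation \eqref{eq-key} says that the nondegenerate representations $(\pi_0\otimes\id)\circ j_B$ and $\pi$ of $B$ agree on $\B$, so they are equal. Using \eqref{eq-Phi}, we get
\begin{align*}
(\pi_0\otimes\id)\circ\Phi\big(k_B(a)k_{C_0(G)}(\varphi)i_G(g)\big)
&=\pi(a)\big(1\otimes M(\varphi)\rho(g)\big)\\
&=\Pi\big(k_B(a)k_{C_0(G)}(\varphi)i_G(g)\big)
\end{align*}
for all $a\in B$, $\varphi\in C_0(G)$ and $g\in C_c(G)$. Therefore $\Pi=(\pi_0\otimes\id)\circ\Phi$. As $\Pi$ is faithful, $\Phi$ is injective.
\end{proof}

\begin{remark}
The universal norm on $C_c(\B)$ is needed at exactly one point, namely to integrate $\pi_0$. For a smaller completion carrying a dual coaction, such as $C^*_r(\B)$, one still obtains \eqref{eq-key}, but the integrated form of $\pi_0$ need not be bounded for the smaller norm.
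\end{remark}

\end{document}
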